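\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{conjecture}[lemma]{Conjecture}
\newtheorem{question}[lemma]{Question}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Vect}{Vec}

\title[A polynomial Wall bound for subfactor planar algebras]{A polynomial Wall bound for weakly group-theoretical subfactor planar algebras and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}
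\keywords{intermediate subfactors; biprojections; Wall's conjecture; fusion categories; Kac algebras}

\begin{document}

\begin{abstract}
Bakshi, Das, Liu and Ren conjectured that the number of minimal intermediate subfactors of an irreducible subfactor is bounded by a polynomial in the index. For group subfactors this is the weak form of Wall's conjecture. We prove it for all weakly group-theoretical subfactor planar algebras, and for the Bisch--Haagerup and Wassermann subfactors of any depth. The general case remains open, but in every irreducible subfactor we obtain a polynomial bound for the minimal intermediate subfactors of group type. The starting point is that a minimal biprojection is generated by any of its non-trivial minimal projections. Along the way, we show that a maximal weakly group-theoretical subfactor is group-theoretical. We give applications to systems of imprimitivity of linear groups and to coideal subalgebras of Kac algebras.
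\end{abstract}

\maketitle

\section{Introduction}

A group of order $n$ has fewer than $n$ minimal subgroups, since such a subgroup is generated by any of its non-trivial elements. The maximal subgroups are much harder to count. G.~E. Wall \cite{wall} conjectured that there are also fewer than $n$ of them, and proved this for solvable groups. His conjecture was refuted in 2012 \cite{ghps}. The following weak form is true; its proof uses the classification of finite simple groups.

\begin{theorem}[\cite{lps} for $H=1$, \cite{lms} in general]
A subgroup $H$ of a finite group $G$ lies in $O([G:H]^{3/2})$ maximal subgroups of $G$.
\end{theorem}

By the Galois correspondence, this counts the minimal intermediate subfactors of $(R^G \subseteq R^H)$. Now let $(N \subseteq M)$ be any irreducible subfactor of finite index $n \ge 2$. Y.~Watatani \cite{wat} proved that it has finitely many intermediate subfactors, and R.~Longo \cite{lo} bounded their number in terms of $n$. F.~Xu \cite{xu} extended Wall's problem to this setting. K.~C. Bakshi, S.~Das, Z.~Liu and Y.~Ren \cite{bdlr} bounded the number of minimal intermediate subfactors by a kissing number, hence by $3^n$, and proposed the following.

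\begin{conjecture}[\cite{bdlr}] \label{conj}
There is an absolute constant $c$ such that an irreducible subfactor of index $n$ has at most $n^c$ minimal intermediate subfactors.
\end{conjecture}

The general estimates in the later papers \cite{bg,agp} are also exponential. Besides the group-subgroup case, a polynomial bound is elementary when the $2$-box space is commutative, and is known for certain Kac algebras built from solvable groups \cite{gx} and for the examples in \cite{xu}.

For an intermediate subfactor $P$, let $\cC_P$ be the tensor category of $N$-$N$-bimodules generated by $P$. A fusion category is \emph{weakly group-theoretical} \cite{eno} if it is Morita equivalent to one obtained from $\Vect$ by successive extensions by finite groups. We use the same name for $(N \subseteq M)$ and its planar algebra when $\cC_M$ is such a category.

\begin{definition}
An intermediate subfactor $P$ is of group type if $\cC_P$ is a weakly group-theoretical fusion category, or is unitarily equivalent to $\Rep(G)$ for a compact group $G$.
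\end{definition}

Here is our main theorem. It makes no assumption on $(N \subseteq M)$ beyond irreducibility and finite index.

\begin{theorem} \label{intromain}
There is an absolute constant $c$ such that an irreducible subfactor of index $n$ has at most $n^c$ minimal intermediate subfactors of group type.
\end{theorem}

\begin{corollary} \label{introcor}
Conjecture \ref{conj} holds for the weakly group-theoretical subfactors, the Bisch--Haagerup subfactors and the Wassermann subfactors.
\end{corollary}

\begin{remark}
We do not prove Conjecture \ref{conj} in full. Section \ref{ext} treats some further minimal intermediate subfactors and states what is missing. Our proof depends on the classification of finite simple groups, through Theorem \ref{cfsg}.
\end{remark}

The first step comes from S.~Palcoux's work on Ore's theorem \cite{pa}. There, the minimal projections of the $2$-box space play the role of group elements, and each of them generates a biprojection. In particular, a minimal biprojection is generated by any of its non-trivial minimal projections. This does not count the biprojections directly, since minimal projections come in continuous families. But it shows that, for $P$ minimal, the category $\cC_P$ is determined by a single minimal \emph{central} projection. So at most $n$ categories occur. A categorical form of Dedekind's lemma then removes $M$ from the problem (Theorem \ref{reduction}).

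The second step describes these categories. It relies on S.~Natale's theorem on cores \cite{na}.

\begin{theorem} \label{introstructure}
If $(N \subseteq P)$ is irreducible, maximal and weakly group-theoretical, then $\cC_P$ is the representation category of a finite group, or the bimodule category $\cC(L,H)$ of a primitive permutation group $L$ with point stabilizer $H$.
\end{theorem}

We are left with three counts in group theory: primitive permutation actions, certain projective representations, and relative $2$-cocycles. We carry these out first, in Section \ref{groups}. The applications are in Section \ref{appli}. For example, a weakly group-theoretical Kac algebra has polynomially many maximal left coideal $\star$-subalgebras, and an irreducible complex representation of degree $k$ has at most $k^{2c}$ systems of imprimitivity whose summands are permuted primitively.

\tableofcontents

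\section{Polynomial bounds for groups} \label{groups}

The letters $a, c, c_1, c_2, \dots$ denote absolute constants. Every base raised to such a power is at least $2$, so we absorb multiplicative constants into the exponents. For a non-abelian finite simple group $S$, let $\mu(S)$ be the least index of a proper subgroup. We use the following known results.

\begin{theorem} \label{cfsg}
There is a constant $a$ such that the following hold.
\begin{itemize}
\item[(1)] A finite group has at most $m^a$ core-free maximal subgroups of index $m$ (Pyber, see \cite[Theorem 1.3]{lu} and \cite{lps}).
\item[(2)] If $V$ is a faithful irreducible $\mathbb{F}_p$-module for a finite group $G$, then $|H^1(G,V)| < |V|$ \cite{ag}.
\item[(3)] For $k \ge 2$, a finite quasisimple group has at most $k^a$ irreducible complex representations of degree at most $k$ \cite{ls,glt}. So does a simply connected compact simple Lie group \cite{glm}.
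\item[(4)] If $K$ is a maximal subgroup of a finite almost simple group with socle $S$, then $K \cap S$ can be generated by four elements \cite[Theorem 2]{bls}.
\item[(5)] The Schur multiplier of $S$ has order at most $\mu(S)^a$. If $S$ is not alternating, every element of $S$ has order at most $\mu(S)^a$ (see \cite[Chapter 5]{kl} and \cite{gmps}).
\end{itemize}
\end{theorem}

\subsection{The relative multiplier of a primitive group}

\begin{lemma} \label{ab}
Let $K$ be a core-free maximal subgroup of a finite almost simple group with socle $S$, and let $J = K \cap S$. Then $|J^{ab}| \le [S:J]^{c_1}$.
\end{lemma}
\begin{proof}
By Theorem \ref{cfsg}(4), $|J^{ab}| \le o^4$, where $o$ is the largest order of an element of $S$. By (5), only the case $S = A_d$ remains, and we may assume that $d$ is large.

If $K$ is intransitive, then $J$ contains some $A_i \times A_{d-i}$ with index at most $2$, so $|J^{ab}| \le 18$. If $K$ is transitive, we claim that $[S:J] \ge 2^{d/4}$. For $K$ primitive, this follows from Bochert's bound $[S_d:K] \ge \lfloor (d+1)/2 \rfloor!$ (see \cite{dm}). If $K$ is the stabilizer of a partition into $s \ge 2$ blocks of size $r \ge 2$, then
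$$[S:J] = \prod_{j=1}^{s} \binom{jr-1}{r-1} \ge 2^{(r-1)(s-1)} \ge 2^{d/4}.$$
Since $o \le 2^d$, we obtain $|J^{ab}| \le [S:J]^{16}$.
\end{proof}

\begin{definition}
For finite groups $H \le L$, let $\mathrm{M}(L,H)$ be the group of normalized $2$-cocycles $L \times L \to \CC^{\times}$ which are trivial on $H \times H$, modulo the coboundaries of functions trivial on $H$.
\end{definition}

Equivalently, $\mathrm{M}(L,H)$ classifies the pairs $(\tilde L, \sigma)$, where $\tilde L$ is a central extension of $L$ by $\CC^{\times}$ and $\sigma : H \to \tilde L$ is a splitting over $H$.

\begin{proposition} \label{multiplier}
If $L$ is a primitive permutation group of degree $m \ge 2$ with point stabilizer $H$, then $|\mathrm{M}(L,H)| \le m^{c_2}$.
\end{proposition}
\begin{proof}
Let $T$ be a minimal normal subgroup of $L$, so that $L = TH$. We write $\widehat{T} = \Hom(T,\CC^{\times})$.

Suppose that $T$ is abelian. Then $L = T \rtimes H$, and $T$ is a faithful irreducible $H$-module of order $m$. Taking commutators in the preimage $\tilde T$ of $T$ defines a homomorphism $\mathrm{M}(L,H) \to \Hom_H(T,\widehat{T})$. The target has order at most $m$, since a module map from $T$ is determined by its value on one non-zero vector. For a class in the kernel, $\tilde T$ is abelian and $\tilde L = \tilde T \rtimes \sigma(H)$. So the class is determined by the extension of $H$-modules
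$$1 \to \CC^{\times} \to \tilde T \to T \to 1.$$
This splits as an extension of abelian groups, so it is given by an element of $H^1(H,\widehat{T})$. By Theorem \ref{cfsg}(2), $|\mathrm{M}(L,H)| \le m^2$.

Suppose now that $T = S^t$ with $S$ non-abelian simple, and put $T_0 = T \cap H$. We show that the restriction $\mathrm{M}(L,H) \to \mathrm{M}(T,T_0)$ is injective. Let $(\tilde L,\sigma)$ have a splitting $s$ over $T$ which agrees with $\sigma$ on $T_0$. As $T$ is perfect, $s$ is the only splitting over $T$, and therefore $\sigma(h)s(x)\sigma(h)^{-1} = s(hxh^{-1})$. So $xh \mapsto s(x)\sigma(h)$ is a well-defined splitting over $L$ extending $\sigma$, and the class is trivial.

Two splittings of one extension over $T_0$ differ by a character. Hence
$$|\mathrm{M}(L,H)| \le |H^2(S,\CC^{\times})|^t \, |T_0^{ab}| \le \mu(S)^{at} \, |T_0^{ab}|.$$
Note that $m = [T:T_0]$. The O'Nan--Scott theorem \cite{lpsax} leaves two cases. In the first, $T_0$ is trivial or a product of at most $t/2$ diagonal copies of $S$. Then $T_0^{ab} = 1$ and $m \ge |S|^{t/2}$, which gives the bound $m^{2a}$. In the second, $T_0 \simeq J^t$ with $J$ as in Lemma \ref{ab}. Then $m = [S:J]^t$, which gives the bound $m^{a+c_1}$.
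\end{proof}

\subsection{Primitive algebras of a compact group}

\begin{definition}
Let $G$ be a compact group. A primitive $G$-algebra is a finite dimensional semisimple complex algebra $B \neq \CC$ with a continuous action of $G$, such that $B^G = \CC$ and the only invariant unital subalgebras are $\CC$ and $B$.
\end{definition}

\begin{proposition} \label{compact}
For $n \ge 2$, a compact group $G$ has at most $n^{c_3}$ isomorphism classes of faithful primitive $G$-algebras of dimension at most $n$.
\end{proposition}
\begin{proof}
The center of such an algebra $B$ is invariant, so $B$ is commutative or a matrix algebra. In the first case $B = \CC^{G/H}$, where $G$ is finite and $H$ is a core-free maximal subgroup of index at most $n$. By Theorem \ref{cfsg}(1), this gives at most $n^{a+1}$ classes.

Now fix $k$ with $2 \le k \le \sqrt{n}$. We count, up to conjugacy, the continuous embeddings $\pi : G \to PGL_k(\CC)$ which make $B = M_k(\CC)$ primitive. We may assume that there is one, so $G$ is a non-trivial compact Lie group. Fix a subgroup $T$, independently of $\pi$, as follows. If $G$ is finite, $T$ is a minimal normal subgroup. Otherwise, $T$ is minimal among the non-trivial closed connected normal subgroups.

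The subalgebra $B^T$ is invariant and proper, so $B^T = \CC$; that is, $\pi|_T$ is irreducible. Let $Z$ be the centralizer of $\pi(T)$ in $PGL_k(\CC)$. A lift of an element of $Z$ is an eigenvector for the action of $T$ on $B$. This defines a homomorphism from $Z$ to the group $\widehat{T}$ of continuous characters, which is injective because $B^T = \CC$. If $\pi'$ agrees with $\pi$ on $T$, then
\begin{equation} \label{cocycle}
g \mapsto \pi'(g)\pi(g)^{-1}
\end{equation}
is a $1$-cocycle with values in $Z$, trivial on $T$.

\emph{Case 1: $T$ is abelian.} Then $\pi(T) \subseteq Z$, and we get a continuous equivariant injection $\beta : T \to \widehat{T}$, given by the commutators of lifts. Since $\widehat T$ is discrete, $T$ is finite, and so is $G$. Counting orders, $Z = \pi(T)$. So $T$ is a faithful irreducible $G/T$-module. By the finite Stone--von Neumann theorem, $|T| = k^2$ and $\beta$ determines $\pi|_T$ up to conjugacy. There are at most $|T|$ choices for $\beta$. By Theorem \ref{cfsg}(2), there are at most $|T| \, |H^1(G/T,T)| \le |T|^2$ cocycles (\ref{cocycle}). This gives at most $n^3$ classes.

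\emph{Case 2: $T$ is not abelian.} Then $T$ is a central product of simple groups or simple Lie groups $S_1, \dots, S_t$, permuted transitively by $G$. Here $\widehat{T} = 1$, so $Z=1$ and $\pi$ is determined by $\pi|_T$. This restriction comes from a tensor product $U_1 \otimes \cdots \otimes U_t$, where $U_i$ is an irreducible representation of the universal cover of $S_i$. Its class is $G$-invariant, so $U_1$ determines all the $U_i$. By Theorem \ref{cfsg}(3), this gives at most $k^a$ classes.

The result follows by summing over $k$.
\end{proof}

\section{Subfactors, planar algebras and fusion categories}

\subsection{Short introduction to separable algebras}
We refer to \cite[Chapter 7]{egno} and \cite{os}. Our tensor categories are semisimple, rigid and $\CC$-linear, with simple unit $\one$. Algebras, subalgebras and homomorphisms are unital.

An algebra $B$ is \emph{connected} if $\Hom(\one,B) = \CC$, and \emph{separable} if its multiplication splits as a map of $B$-$B$-bimodules. The right modules over a separable algebra form a semisimple category, and the converse holds in a fusion category. So a connected separable algebra is simple as a right module over itself.

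If $C$ is a connected separable algebra in $\cN$, the $C$-$C$-bimodules form a tensor category ${}_C\cN_C$ with unit $C$. For $\cN$ fusion, these are the categories \emph{Morita equivalent} to $\cN$, and they all have the same Drinfeld center $\cZ(\cN)$. A non-zero algebra in ${}_C\cN_C$ is the same as an algebra in $\cN$ containing $C$. It is separable in one category if and only if it is separable in the other.

\begin{definition}
An algebra $B \neq \one$ is primitive if it is connected and separable, and its only subalgebras are $\one$ and $B$.
\end{definition}

For finite groups $H \le L$, let $\Vect_L$ be the category of finite dimensional $L$-graded vector spaces, and put $\cC(L,H) = {}_{\CC H}(\Vect_L)_{\CC H}$. Note that $\cC(H,H) \simeq \Rep(H)$.

\subsection{Basic ingredients of the $2$-box space}
Let $\cP$ be the planar algebra of an irreducible subfactor $(N \subseteq M)$ of finite index $n$. Put $\cC = \cC_M$, and let $d$ be its dimension function. The bimodule $A = {}_NM_N$ is a connected Q-system, in particular a connected separable algebra, with $d(A) = n$ (see \cite{mu}). Each simple object has $d(X) \ge 1$, so $A$ has at most $n$ simple summands.

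The $2$-box space $\cP_{2,+}$ is $\End(A)$. Its projections correspond to the subobjects of $A$, its minimal projections to the simple subobjects, and its minimal central projections to their isomorphism classes. The Jones projection $e_1$ corresponds to $\one$. Up to a positive scalar, the coproduct is
$$x * y = m(x \otimes y)m^{\star},$$
where $m$ is the multiplication of $A$. The intermediate subfactors correspond to the biprojections \cite{bi}. We use a theorem of Z.~Liu \cite{li}, also recalled in \cite{pa}: a non-zero projection $b$ is a biprojection if and only if the range projection of $b * b$ is at most $b$.

\begin{lemma} \label{subalg}
The subalgebras of $A$ are exactly the ranges of the biprojections. Hence the minimal intermediate subfactors correspond to the primitive subalgebras of $A$, and these are Q-systems.
\end{lemma}
\begin{proof}
Let $b \ge e_1$ be a projection with range $B$. The range of $b * b$ is $m(B \otimes B)$, so Liu's condition says that $B$ is closed under multiplication.
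\end{proof}

\subsection{Weakly group-theoretical categories}
A fusion category $\cN$ is \emph{nilpotent} if there is a chain
$$\cN = \cN^{(0)} \supseteq \cN^{(1)} \supseteq \cdots \supseteq \cN^{(r)} = \Vect$$
in which each term is the trivial component of a group grading on the previous one. It is \emph{pointed} if its simple objects are invertible. A fusion category Morita equivalent to a pointed (resp. nilpotent) one is \emph{group-theoretical} (resp. \emph{weakly group-theoretical}). The latter class is closed under fusion subcategories and Drinfeld centers \cite{eno}.

\begin{theorem} \label{core}
A weakly group-theoretical fusion category $\cD$ is Morita equivalent to a graded fusion category whose trivial component has nilpotent Drinfeld center.
\end{theorem}
\begin{proof}
This combines three known results. Let $\Rep(G)$ be a maximal Tannakian subcategory of $\cZ(\cD)$, and let $\mathcal{K}$ be the de-equivariantization of its centralizer, called the core. By Natale's theorem \cite{na}, $\mathcal{K}$ is pointed, or the product of a pointed category and an Ising category. In both cases it is nilpotent. By \cite[Section 5]{dmno}, $\mathcal{K}$ is Witt equivalent to $\cZ(\cD)$, and therefore is the center of a fusion category $\mathcal{A}$. By \cite[Theorem 1.3]{eno}, $\cD$ is then Morita equivalent to a $G$-extension of $\mathcal{A}$.
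\end{proof}

\section{Minimal biprojections}

In this section, $\cP$ is any irreducible subfactor planar algebra of index $n$. For an object $Y$ of $\cC$, let $\cC_Y$ be the smallest full subcategory containing $\one$ and $Y$ and closed under tensor products, duals, direct sums and subobjects.

\begin{lemma} \label{generate}
Let $B \subseteq A$ be a primitive subalgebra and $X \not\simeq \one$ a simple subobject of $B$. Then $\cC_B = \cC_X$. In particular, the primitive subalgebras of $A$ generate at most $n$ different subcategories of $\cC$.
\end{lemma}
\begin{proof}
Let $u \le b$ be the projections onto $X \subseteq B$. As in \cite{pa}, the minimal projection $u$ generates a biprojection $\langle u \rangle$, and $e_1 < \langle u \rangle \le b$. So $\langle u \rangle = b$. This means that $B$ is the sum of the images of the iterated multiplications $X^{\otimes k} \to A$, $k \ge 0$. Hence $B \in \cC_X$, and clearly $X \in \cC_B$. Finally, $\cC_X$ depends only on the isomorphism class of $X$.
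\end{proof}

The next lemma is a categorical version of Dedekind's bound on the number of embeddings of a field extension.

\begin{lemma} \label{dedekind}
An algebra $B$ in $\cC$ has at most $d(B)$ homomorphisms to $A$.
\end{lemma}
\begin{proof}
A homomorphism $\phi : B \to A$ turns $A$ into a $B$-$A$-bimodule ${}_{\phi}A$. It is simple, being simple as a right $A$-module. An isomorphism ${}_{\phi}A \to {}_{\phi'}A$ is right $A$-linear, hence a non-zero scalar, and its left $B$-linearity then gives $\phi = \phi'$.

Now $m(\phi \otimes 1) : B \otimes A \to {}_{\phi}A$ is an epimorphism of bimodules. So distinct homomorphisms $\phi_1, \dots, \phi_r$ give pairwise non-isomorphic simple quotients of $B \otimes A$. Therefore $B \otimes A$ maps onto their direct sum, and $r \, d(A) \le d(B) d(A)$.
\end{proof}

\begin{definition}
For a unitary tensor category $\cD$, let $\nu(\cD,n)$ be the number of primitive Q-systems of dimension at most $n$ which generate $\cD$, up to isomorphism of algebras.
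\end{definition}

\begin{theorem} \label{reduction}
Let $\mathfrak{F}$ be a class of unitary tensor categories. The number of minimal intermediate subfactors $P$ with $\cC_P \in \mathfrak{F}$ is at most
$$n^2 \, \sup_{\cD \in \mathfrak{F}} \nu(\cD,n).$$
\end{theorem}
\begin{proof}
By Lemma \ref{subalg}, we are counting primitive subalgebras $B \subseteq A$. By Lemma \ref{generate}, there are at most $n$ choices for $\cD = \cC_B$. There are then at most $\nu(\cD,n)$ choices for the isomorphism class of $B$. By Lemma \ref{dedekind}, each class contains at most $d(B) \le n$ subalgebras of $A$.
\end{proof}

\section{The bound for weakly group-theoretical planar algebras}

For an object $B$ and a fusion subcategory $\cN'$, we write $B \cap \cN'$ for the largest subobject of $B$ lying in $\cN'$. If $B$ is an algebra, this is a subalgebra.

\begin{lemma} \label{graded}
Let $B$ be a connected separable algebra in a tensor category $\cN$.
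\begin{itemize}
\item[(1)] Suppose that $\cN$ is graded by a group and that $B_e = \one$. Then the support $L$ of $B$ is a finite subgroup, and each $B_g$, $g \in L$, is invertible. These objects span a subcategory equivalent to $\Vect_L$, in which $B$ becomes the group algebra $\CC L$.
\item[(2)] If $\cN' \subseteq \cN$ are fusion categories, then $B \cap \cN'$ is separable.
\item[(3)] If $\cN$ is a nilpotent fusion category and $B \ne \one$, then $B$ contains a non-trivial invertible object.
\end{itemize}
\end{lemma}
\begin{proof}
(1) Let $X \subseteq B_g$ be simple. Comparing degrees,
$$\End_B(X \otimes B) = \Hom(X, X \otimes B) = \Hom(X, X \otimes B_e) = \CC.$$
So the right module $X \otimes B$ is simple, and the non-zero multiplication map $X \otimes B \to B$ is an isomorphism. In degree $g$ this gives $B_g = X$. In degree $e$ it shows that $X$ is invertible. In general it shows that $B_g \otimes B_h \to B_{gh}$ is an isomorphism. So $L$ is a subgroup, and by associativity these maps make $g \mapsto B_g$ a tensor embedding of $\Vect_L$.

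(2) The semisimple category of right $B$-modules is a module category over $\cN'$. For $X \in \cN'$ we have
$$\Hom_B(X \otimes B,B) = \Hom(X, B \cap \cN'),$$
so $B \cap \cN'$ is the internal endomorphism algebra of its object $B$. By Ostrik's theorem \cite{os}, the category of modules over $B \cap \cN'$ is semisimple.

(3) Take the largest $i$ such that $B \cap \cN^{(i)} \neq \one$. By (2), we can apply (1) to this algebra in the graded category $\cN^{(i)}$.
\end{proof}

\begin{lemma} \label{presentation}
Let $\cD$ be a weakly group-theoretical fusion category. Then $\cD \simeq {}_C\cN_C$, where $\cN$ is a graded fusion category with $\cN_e$ nilpotent, and $C$ is a connected separable algebra with $C_e = \one$.
\end{lemma}
\begin{proof}
By Theorem \ref{core}, $\cD \simeq {}_C\mathcal{M}_C$, where $\mathcal{M}$ is graded, $\cZ(\mathcal{M}_e)$ is nilpotent and $C$ is connected and separable. The algebra $E = C_e$ is connected, and separable by Lemma \ref{graded}(2). Put $\cN = {}_E\mathcal{M}_E$, with the inherited grading. Then $C$ is a connected separable algebra in $\cN$ whose trivial component is the unit, and ${}_C\cN_C = {}_C\mathcal{M}_C$.

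The category $\cN_e = {}_E(\mathcal{M}_e)_E$ is Morita equivalent to $\mathcal{M}_e$, so its center is nilpotent. The forgetful functor $\cZ(\cN_e) \to \cN_e$ is dominant, and nilpotency passes to dominant images \cite{gn}.
\end{proof}

Fix such a presentation. By Lemma \ref{graded}(1), the summands of $C$ span a subcategory $\cN_H \simeq \Vect_H$, in which $C = \CC H$. So $\cD$ contains the subcategory ${}_C(\cN_H)_C \simeq \Rep(H)$. Let $\cN_{pt}$ be the subcategory spanned by all the invertible objects of $\cN$.

\begin{proposition} \label{dichotomy}
Let $B$ be a primitive algebra in $\cD$. Then one of the following holds.
\begin{itemize}
\item[(I)] $B$ lies in the subcategory $\Rep(H)$.
\item[(II)] As an algebra in $\cN$, $B$ is the group algebra $\CC L$ of a subcategory $\Vect_L \subseteq \cN_{pt}$, and $H$ is a maximal subgroup of $L$.
\end{itemize}
\end{proposition}
\begin{proof}
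View $B$ as a separable algebra in $\cN$. There is no subalgebra strictly between $C$ and $B$, so $B \cap \cN_H$ is $B$ or $C$. The first case is (I).

Assume that $B \cap \cN_H = C$. Then $\Hom_{\cN}(\one,B) = \CC$, so $B$ is connected in $\cN$. We claim that $B \in \cN_{pt}$. If $B_e = \one$, this is Lemma \ref{graded}(1). Otherwise, by Lemma \ref{graded}(2) and (3), $B_e$ contains a non-trivial invertible object. This object is not in $C$, because $C_e = \one$. So the subalgebra $B \cap \cN_{pt}$ contains $C$ strictly, and must be $B$. This proves the claim.

Now grade $\cN_{pt}$ by its group of invertible objects. As $B$ is connected, Lemma \ref{graded}(1) gives $B = \CC L$, with $L \supsetneq H$. A subgroup strictly between $H$ and $L$ would give a subalgebra strictly between $C$ and $B$.
\end{proof}

The following is a more precise form of Theorem \ref{introstructure}.

\begin{theorem} \label{structure}
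Let $\cD$ be a weakly group-theoretical fusion category generated by a primitive algebra. Then one of the following holds.
\begin{itemize}
\item[(1)] $\cD \simeq \Rep(H)$ for a finite group $H$.
\item[(2)] $\cD \simeq \cC(L,H)$, where $H$ is a core-free maximal subgroup of a finite group $L$. Moreover, the primitive algebras generating $\cD$ all have dimension $[L:H]$, and form at most $|\mathrm{M}(L,H)|$ isomorphism classes.
\end{itemize}
\end{theorem}
\begin{proof}
If some primitive algebra of type (I) generates $\cD$, then (1) holds. So assume that all the generating primitive algebras have type (II), and let $B = \CC L$ be one of them.

A simple object $Y$ of $\cN$ is a subobject of the bimodule $C \otimes Y \otimes C$, which lies in the category generated by $B$. So $Y$ belongs to $\Vect_L$. Thus $\cN = \Vect_L$ and $\cD = \cC(L,H)$.

Let $K$ be the core of $H$ in $L$. Consider the bimodules in which
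$$k \cdot v = v \cdot (g^{-1}kg)$$
for all $k \in K$ and all $v$ of degree $g$. They are closed under tensor products over $\CC H$, sums and subobjects, and they include the self-dual object $B$. So every bimodule has this property. For $v = 1 \otimes 1 \in \CC H \otimes \CC H$, it reads $k \otimes 1 = 1 \otimes k$. Hence $K = 1$.

Finally, let $B'$ be any primitive algebra generating $\cD$. By the above, it is the sum of all the simple objects of $\Vect_L$, with invertible multiplication maps. So it is a twisted group algebra of $L$ containing $\CC H$, and its dimension in $\cD$ is $[L:H]$. Extend the standard basis of $\CC H$ to a homogeneous basis of $B'$. The structure constants form a normalized $2$-cocycle trivial on $H \times H$. Rescaling the new basis vectors changes it by the coboundary of an arbitrary function trivial on $H$. So its class in $\mathrm{M}(L,H)$ determines $B'$ as an algebra containing $\CC H$, that is, as an algebra in $\cD$.
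\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem \ref{intromain}]
By Theorem \ref{reduction}, it suffices to bound $\nu(\cD,n)$ for the categories allowed in the definition of group type.

Let $\cD \simeq \Rep(G)$ with $G$ compact, possibly finite. A primitive algebra in $\cD$ is a primitive $G$-algebra, and $d$ is its dimension as a vector space. If it generates $\cD$, the action is faithful. So $\nu(\cD,n) \le n^{c_3}$ by Proposition \ref{compact}.

Let $\cD$ be any other weakly group-theoretical category with $\nu(\cD,n) \neq 0$. Then Theorem \ref{structure}(2) applies, with $[L:H] \le n$. So $\nu(\cD,n) \le n^{c_2}$ by Proposition \ref{multiplier}.

We can therefore take $c = 2 + \max(c_2,c_3)$.
\end{proof}

\section{Extensions to other minimal biprojections} \label{ext}

Again, $(N \subseteq M)$ is any irreducible subfactor of index $n$.

\subsection{The supertransitive case}
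If $(N \subseteq P)$ is $3$-supertransitive, then ${}_NP_N = \one \oplus X$ with $X$ simple and $\dim \Hom(X \otimes X,X) \le 1$. This covers the Temperley--Lieb, Haagerup and Asaeda--Haagerup subfactors.

\begin{proposition} \label{super}
There are at most $n^2$ intermediate subfactors $P \neq N$ such that $(N \subseteq P)$ is $3$-supertransitive.
\end{proposition}
\begin{proof}
There are at most $n$ choices for the class of $X$. By Lemma \ref{dedekind}, it suffices to show that $\one \oplus X$ has at most one structure of connected separable algebra, up to isomorphism.

Such a structure is given by maps $\beta : X \otimes X \to \one$ and $\gamma : X \otimes X \to X$. We have $\beta \neq 0$, since otherwise $X$ would be a proper right ideal. After rescaling $X$, we can assume that $\beta$ is fixed. If $\Hom(X \otimes X,X) = 0$, we are done. Otherwise $X$ is not invertible, and $\gamma = t\gamma_0$ for a fixed $\gamma_0$. Associativity gives
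$$t^2 \big( \gamma_0(\gamma_0 \otimes 1) - \gamma_0(1 \otimes \gamma_0) \big) = 1 \otimes \beta - \beta \otimes 1.$$
If the right side were zero, then by duality the identity of $X \otimes X$ would factor through $\one$, and $X$ would be invertible. So $t^2$ is determined. The automorphism $-1$ of $X$ exchanges $t$ and $-t$.
\end{proof}

\subsection{The $q$-deformations}
Let $G_q$, $0<q<1$, be the Drinfeld--Jimbo deformation of a simply connected compact simple Lie group $G$.

\begin{proposition} \label{qdef}
At most $n^{a+2}$ minimal intermediate subfactors $P$ have $\cC_P$ unitarily equivalent to a full tensor subcategory of some $\Rep(G_q)$.
\end{proposition}
\begin{proof}
The dual of $G_q$ is torsion-free \cite{go}, so every connected Q-system in $\Rep(G_q)$ is $V \otimes \overline{V}$ with $V$ irreducible. The classical dimension of $V$ is at most its quantum dimension. Hence $\nu(\cC_P,n) \le n^a$ by Theorem \ref{cfsg}(3), and Theorem \ref{reduction} applies.
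\end{proof}

\subsection{The remaining case}
By Theorem \ref{reduction}, a positive answer to the following question would prove Conjecture \ref{conj}.

\begin{question}
Is $\nu(\cD,n)$ bounded by a fixed power of $n$, uniformly over all unitary tensor categories $\cD$?
\end{question}

\section{Applications} \label{appli}

In this section, $c$ is the constant of Theorem \ref{intromain}.

\subsection{Applications to subfactors theory}
The basic construction reverses the lattice of intermediate subfactors, so it exchanges the minimal and the maximal ones. The following three statements prove Corollary \ref{introcor}.

\begin{corollary} \label{wgt}
An irreducible weakly group-theoretical subfactor of index $n$ has at most $n^c$ minimal and at most $n^c$ maximal intermediate subfactors.
\end{corollary}
\begin{proof}
Each $\cC_P$ is a fusion subcategory of $\cC_M$, so $P$ is of group type. The dual subfactor is also weakly group-theoretical, because the two even parts are Morita equivalent.
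\end{proof}

\begin{remark}
This applies to every irreducible finite depth subfactor whose global index is an integer with at most two prime divisors, by the Burnside theorem of \cite{eno}.
\end{remark}

\begin{corollary}
Let $H$ and $K$ be finite groups acting outerly on a ${\rm II}_1$ factor $R$. If the Bisch--Haagerup subfactor $(R^H \subseteq R \rtimes K)$ is irreducible, it has at most $(|H||K|)^c$ minimal and at most $(|H||K|)^c$ maximal intermediate subfactors.
\end{corollary}
\begin{proof}
Let $\Gamma$ be the subgroup of $\mathrm{Out}(R)$ generated by $H$ and $K$; it may be infinite. The corresponding $R$-$R$-bimodules span a $\Gamma$-graded tensor category $\cN$ whose simple objects are invertible. The category $\cC_M$ lies in ${}_C\cN_C$, with $C = \CC H$ (see \cite{bh}).

Let $B$ be a primitive algebra in $\cC_M$. As in Proposition \ref{dichotomy}, either $B$ is supported on $H$, or it is connected in $\cN$. In the second case its support is a finite subgroup, by Lemma \ref{graded}(1). In both cases $B$ lies in a group-theoretical fusion category, so Theorem \ref{intromain} applies. The dual planar algebra is that of $(R^K \subseteq R \rtimes H)$.
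\end{proof}

\begin{corollary} \label{wass}
Let a compact group $G$ act ergodically on a ${\rm C}^{\star}$-algebra $A$ of finite dimension $n$. Then $A$ has at most $n^c$ minimal invariant subalgebras other than $\CC$. Equivalently, the associated Wassermann subfactor \cite{wass} has at most $n^c$ minimal intermediate subfactors.
\end{corollary}
\begin{proof}
The algebra $A$ is a connected Q-system of dimension $n$ in $\Rep(G)$. Each of its subalgebras generates the representation category of a quotient of $G$.
\end{proof}

\subsection{Applications to finite groups theory}
The theorem of \cite{lms} bounds the number of maximal systems of imprimitivity of a transitive permutation group. Here is an analogue for linear groups. The bound does not depend on the order of the group.

\begin{corollary}
Let $W$ be an irreducible complex representation of degree $k$ of a finite (or compact) group $G$.
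\begin{itemize}
\item[(1)] There are at most $k^{2c}$ unordered decompositions $W = W_1 \oplus \cdots \oplus W_r$, $r \ge 2$, whose summands are permuted primitively by $G$.
\item[(2)] At most $k^{2c}$ subalgebras $\End(U) \otimes 1$ of $\End(W)$ come from a decomposition $W = U \otimes U'$ into projective representations, with $U$ primitive, tensor-indecomposable and of degree at least $2$.
\end{itemize}
\end{corollary}
\begin{proof}
Apply Corollary \ref{wass} to $A = \End(W)$. In (1), the projections onto the $W_i$ span a minimal invariant subalgebra, which determines the decomposition. For (2), an invariant subalgebra of $\End(U)$ is semisimple, by Lemma \ref{subalg}. Its center is trivial because $U$ is primitive. It is then $\CC$ or $\End(U)$, because $U$ is tensor-indecomposable. So $\End(U) \otimes 1$ is minimal.
\end{proof}

\subsection{Applications to quantum groups theory}

\begin{corollary}
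Let $\mathbb{A}$ be a Kac algebra of finite dimension $n$ such that $\Rep(\mathbb{A})$ is weakly group-theoretical. Then $\mathbb{A}$ has at most $n^c$ minimal and at most $n^c$ maximal left coideal $\star$-subalgebras.
\end{corollary}
\begin{proof}
These subalgebras correspond to the intermediate subfactors of $(R^{\mathbb{A}} \subseteq R)$, with the order reversed \cite{ilp}. This subfactor is irreducible of index $n$, and its even parts are Morita equivalent to $\Rep(\mathbb{A})$. Apply Corollary \ref{wgt}.
\end{proof}

\begin{remark}
Etingof, Nikshych and Ostrik \cite{eno} asked whether every fusion category of integer dimension is weakly group-theoretical. A positive answer would give Conjecture \ref{conj} for all irreducible finite depth subfactors of integer global index, and in particular at depth $2$.
\end{remark}

\end{document}
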